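\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{{\bf R}}
\newcommand{\pibf}{\boldsymbol{\pi}}
\newcommand{\taubf}{\boldsymbol{\tau}}
\newcommand{\x}{{\bf x}}
\newcommand{\bP}{{\bf P}}
\newcommand{\hP}{\widehat{\bf P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{\bf\Large Folding in Exact Solutions of the Skyrme Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Skyrme field folds where its baryon density changes sign. The evidence that
Skyrmions fold has so far come from ans\"atze and from lattice calculations.
In this paper we prove that symmetry forces exact solutions to fold, whatever
the pion mass.

We consider smooth static solutions which can be deformed into a rational map
ansatz without breaking their symmetry. Every tetrahedral solution of this
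kind with baryon number $B=3,9,15,\ldots$ has negative baryon density. So does
every octahedral solution with $B=5,7,11$ and every icosahedral solution with
$B=11,13,19,23,29$. This establishes the negative baryon density predicted by
Houghton and Krusch for the tetrahedron, the octahedron and the icosahedron.
The icosahedral solutions with $B=7$ and $17$ can avoid folding only if the
pion field vanishes at the centre to order exactly three and five,
respectively.
\end{abstract}

\newpage
\section{Introduction}

In the Skyrme model \cite{Skyrme}, nuclei are described by solitons of an
SU$_2$-valued field $U=\sigma+i\pibf\cdot\taubf$, where $\taubf$ denotes the
Pauli matrices. In terms of the unit four-vector $\phi=(\sigma,\pibf)$, the
static energy is
\begin{equation}\label{energy}
E=\int\Big\{\sum_i|\partial_i\phi|^2
+\sum_{i<j}|\partial_i\phi\wedge\partial_j\phi|^2
+2\mu^2(1-\sigma)\Big\}\,\dd^3x ,
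\end{equation}
with pion mass $\mu\ge0$. The boundary condition is $U\to1$ at infinity, and
the baryon number $B$ is the degree of the resulting map between
three-spheres. It is the integral of the baryon density $\cB$. Here
$2\pi^2\cB\,\dd^3x$ is the pull-back of the volume form of $S^3$, oriented so
that
\begin{equation}\label{density}
2\pi^2\cB=-\frac{1}{\sigma}\det(\partial_i\pi_a)
\end{equation}
wherever $\sigma\neq0$.

Many static solutions have been found numerically, and a number of them have
tetrahedral, octahedral or icosahedral symmetry \cite{BTC,BS}. We call the
corresponding rotation groups $T$, $O$ and $Y$ the Platonic groups. For
example, for massless pions the minimum energy Skyrmions with $B=3$, $15$ and
$21$ are tetrahedral, and those with $B=7$ and $17$ are icosahedral
\cite{BS,BHS}. There are also saddle points shaped like an octahedron and an
icosahedron, known as $B=5^*$ and $B=11^*$.

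\subsection{Rational Maps and Symmetric Solutions}
\label{types}

All these solutions are well approximated by the ansatz of Houghton, Manton
and Sutcliffe \cite{HMS},
\begin{equation}\label{ansatz}
U_R=\exp(if(r)\,\widehat{\bf n}_R\cdot\taubf),\qquad
\widehat{\bf n}_R=\frac{(2\,{\rm Re}\,R,\;2\,{\rm Im}\,R,\;1-|R|^2)}{1+|R|^2}.
\end{equation}
Here $R(z)$ is a rational map of degree $B\ge1$ in the stereographic
coordinate $z=(x_1+ix_2)/(r+x_3)$, and $f$ decreases from $f(0)=\pi$ to
$f(\infty)=0$.

A field is symmetric under a rotation group $G$ if
\begin{equation}\label{symmetry}
\sigma(g\x)=\sigma(\x),\qquad \pibf(g\x)=A_g\pibf(\x)
\end{equation}
for a homomorphism $g\mapsto A_g$ from $G$ to SO$_3$. Suppose that $U_R$ is
symmetric. By a {\it solution of type} $(G,R)$ we mean a smooth solution of
the Euler--Lagrange equation of (\ref{energy}) which can be joined to $U_R$ by
a homotopy of continuous fields on $\R^3\cup\{\infty\}$, all satisfying
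(\ref{symmetry}) and $U(\infty)=1$. This is the class in which one looks for a
solution when the ansatz is relaxed with its symmetry kept intact. The ansatz
only labels the class, and the solution need not be close to it.

Two elementary facts will be used repeatedly. The first concerns a rotation
$g\in G$ through $2\pi/n$ with $A_g\ne1$. We choose frames in space and
isospace so that $g$ fixes the $x_3$-axis and $R(0)=0$. Then
\begin{equation}\label{weight}
R(\omega z)=\omega^kR(z),\qquad \omega=e^{2\pi i/n},\qquad\omega^k\ne1 ,
\end{equation}
and $R(\infty)$ is $0$ or $\infty$. The zeros and poles of $R$ off the axis
come in sets of $n$, while the zero at $z=0$ has order congruent to $k$ modulo
$n$. Counting poles in the first case and zeros in the second gives
\begin{equation}\label{congruence}
B\equiv0\pmod n\ \ \mbox{if }R(\infty)=0,\qquad
B\equiv k\pmod n\ \ \mbox{if }R(\infty)=\infty .
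\end{equation}

The second fact concerns a Platonic group and odd $B$. The map $R$ is
invariant under the kernel of $g\mapsto A_g$, so the order of the kernel
divides $B$. Every non-trivial normal subgroup of $T$, $O$ or $Y$ has even
order. Hence the kernel is trivial, and the matrices $A_g$ form a Platonic
group, which acts irreducibly on the pions. It follows that $\pibf(0)=0$
throughout the homotopy and, by continuity,
\begin{equation}\label{centre}
U(0)=-1 .
\end{equation}

\subsection{Exact Solutions and Negative Baryon Density}

The ansatz (\ref{ansatz}) has $\cB\ge0$, with zeros along the rays through the
branch points of $R$. These rays pass through the holes of the Skyrmion.
Houghton and Krusch \cite{HK} pointed out that such lines of zeros are
unstable singularities, which a perturbation can open up into tubes of
negative baryon density. Their non-holomorphic ansatz lowers the energy, and
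it produces such tubes for $B=3$ and $5^*$, although not for $B=2$ or $4$.
They argued heuristically that tubes appear in holes with threefold symmetry,
and so predicted negative baryon density for $B=11^*$ as well. Similar tubes
had been seen by Leese and Manton in the instanton approximation to the
3-Skyrmion \cite{LM}.

Foster and Krusch \cite{FK} later resolved the negative baryon density of the
3-Skyrmion on a lattice, for a range of pion masses. Its integral is only
about $4.5\times10^{-5}$ in magnitude when $\mu=0$. Recently, Adam, Anad\'on,
Naya and Winyard \cite{AANW} have found still smaller amounts in the minimum
energy solutions with $B=5$ and $6$. As far as we know, folding has not been
proved for any of the polyhedral Skyrmions.

In this paper we prove the following two results, for every $\mu\ge0$.
\begin{itemize}
\item[(I)] {\it Suppose that the generator of $C_n$ rotates the pions through
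an angle which is not a multiple of $\pi$, and that $n$ divides $B$. Then a
solution of type $(C_n,R)$ which is not constant on the axis has a region of
negative baryon density. In particular, every solution of type $(T,R)$ with
$B\equiv3\pmod 6$ has such a region.}
\item[(II)] {\it Every solution of type $(G,R)$ has a region of negative
baryon density if
\[
G=T,\ B=5;\qquad G=O,\ B=5,7,11;\qquad G=Y,\ B=11,13,19,23,29 .
\]
The same holds for $G=Y$ and $B=7$ or $17$, unless $\pibf$ vanishes at the
origin to order exactly three or five, respectively.}
\end{itemize}
Both results apply to saddle points as well as to minima. They are not
existence theorems: for the existence of smooth solutions in these classes we
rely on the numerical evidence. Regularity is discussed in \cite{MSS}.

Result (I) comes from following the field along a symmetry axis, as was done
numerically for the Higgs zeros of monopoles in \cite{Sutcliffe}. Result (II)
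also needs the leading Taylor term at the origin. Symmetric Taylor expansions
were used for $B=3$ and $4$ in \cite{FK}, where the coefficients for $B=3$
were fitted to lattice data. Without such data the order of the leading term
is unknown, and our main task is to bound it in terms of $B$.

The closest earlier work on this step is by Kalaj and Zhu \cite{KZ}, who also
reduce a question about a Jacobian to the leading harmonic term. They prove
that a homogeneous harmonic polynomial map of $\R^3$ of degree greater than
one cannot have strictly positive Jacobian on the unit sphere. They also give
a cubic whose Jacobian is non-negative and vanishes at the vertices of an
icosahedron. Our Jacobians always have zeros, so we need a quantitative
version of their theorem which takes the zeros into account.

\subsection{The Field Equation}

Let $D_{ij}=\partial_i\phi\cdot\partial_j\phi$ be the strain tensor. Varying
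(\ref{energy}) subject to $|\phi|=1$ gives
\begin{equation}\label{linear}
\partial_i(M_{ij}\partial_j\pi_a)+\Lambda\pi_a=0,
\end{equation}
where
\begin{equation}
M_{ij}=(1+{\rm Tr}\,D)\delta_{ij}-D_{ij},\qquad
\Lambda=M_{ij}D_{ij}-\mu^2\sigma .
\end{equation}
Since $D$ is positive semi-definite, $M$ is positive definite. Thus, given a
solution, its three pion fields obey one and the same linear elliptic
equation. For a symmetric solution, $M(g\x)=gM(\x)g^{-1}$.

The full nonlinear system is elliptic too. To see this, replace
$\partial_i\phi$ by $\partial_i\phi+s\xi_iv$, with $v$ tangent to $S^3$. Each
$\partial_i\phi\wedge\partial_j\phi$ is affine in $s$, so the second
derivative of the energy density with respect to $s$ is at least
$2|\xi|^2|v|^2$. This second derivative is the quadratic form of the principal
symbol. By a theorem of Morrey \cite{Morrey}, a smooth solution of a real
analytic elliptic system is real analytic. Therefore $\phi$, $M$ and $\Lambda$
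are real analytic on $\R^3$.

\section{Folding and Symmetry}

We first calculate the baryon density near a rotation axis, which gives the
general part of (I). We then study harmonic polynomial maps with non-negative
Jacobian, and apply what we find to the centre of a Platonic solution.

\subsection{The Baryon Density Near an Axis}
\label{axis}

Consider a solution with the symmetry (\ref{weight}), and suppose that
$\omega^{2k}\neq1$, so that $n\ge3$. Put $\zeta=x_1+ix_2$, $t=x_3$ and
$w=\pi_1+i\pi_2$. Then
\begin{equation}\label{wsym}
w(\omega\zeta,t)=\omega^kw(\zeta,t),
\end{equation}
and so $w$ vanishes on the axis. Near the axis we define an angle $\Theta$ by
\begin{equation}
-\sigma+i\pi_3=\sqrt{1-|w|^2}\;e^{i\Theta},\qquad \chi(t)=\Theta(0,t).
\end{equation}
The volume form of $S^3$ is $\dd\pi_1\wedge\dd\pi_2\wedge\dd\Theta$ in these
coordinates.

The function $w$ is not identically zero, because $B\neq0$. Expand it in
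powers of $\zeta$ and $\bar\zeta$. The coefficients are analytic functions of
$t$ on the whole real line. Let $w_m$, of degree $m\ge1$, be the first
homogeneous term which does not vanish for all $t$.

On the axis, $M$ commutes with a rotation of order at least three, so its
transverse block is a positive multiple of the identity. Derivatives with
respect to $t$ do not lower the degree in $\zeta$ and $\bar\zeta$. Hence the
terms of degree $m-2$ in (\ref{linear}) give
$\partial_\zeta\partial_{\bar\zeta}w_m=0$, and $w_m$ is a combination of
$\zeta^m$ and $\bar\zeta^m$. By (\ref{wsym}), the first can occur only if
$m\equiv k$ and the second only if $-m\equiv k\pmod n$. These conditions are
incompatible. Therefore
\begin{equation}
w_m=\alpha(t)\zeta^m\qquad\mbox{or}\qquad w_m=\alpha(t)\bar\zeta^m,
\end{equation}
where $\alpha$ has only isolated zeros. We set $\epsilon=1$ in the first case
and $\epsilon=-1$ in the second, so that $\epsilon m\equiv k\pmod n$.

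In the Jacobian of $(\pi_1,\pi_2,\Theta)$, the derivative $\partial_t\Theta$
multiplies $|w_\zeta|^2-|w_{\bar\zeta}|^2$. Every other term contains a
$t$-derivative and a transverse derivative of $w$, and is
$O(|\zeta|^{2m-1})$. Thus, locally uniformly in $t$,
\begin{equation}\label{axisdensity}
2\pi^2\cB=\epsilon\,m^2|\alpha(t)|^2\,\chi'(t)\,|\zeta|^{2m-2}
+O(|\zeta|^{2m-1}).
\end{equation}
The important point is that a single sign $\epsilon$ serves for the whole
axis. If $\epsilon\chi'<0$ on an interval, then $\cB$ is negative just off the
axis near every point of that interval where $\alpha\ne0$. In particular,
\begin{equation}\label{monotone}
\cB\ge0\mbox{ everywhere}\quad\Longrightarrow\quad
\chi\mbox{ is monotonic on the whole axis}.
\end{equation}

The total change $\chi(\infty)-\chi(-\infty)$ is a multiple of $2\pi$, so it
is unaltered by a symmetric homotopy and can be read off from the ansatz. If
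$n$ divides $B$, then $R(\infty)=R(0)=0$ by (\ref{congruence}). The ansatz
then has $\chi(t)=\pi-f(|t|)$, and the total change is zero. A monotonic
function with no total change is constant. This proves the first statement in
(I).

For a Platonic group and odd $B$, the condition $\omega^{2k}\ne1$ holds for
every axis of order $n\ge3$, because $A_g$ has the same order as $g$. By
(\ref{centre}), the change in $\chi$ along each half of the axis is then a
separate homotopy invariant, and we may take
\begin{equation}\label{half}
\chi(0)=0,\qquad\chi(\infty)=\pi .
\end{equation}

\subsection{Harmonic Polynomial Maps without Folds}
\label{local}

In this subsection and the next, no symmetry is assumed. Let
$\bP=(P_1,P_2,P_3)$ consist of three linearly independent homogeneous harmonic
polynomials of degree $l$, with
\begin{equation}\label{positive}
\det(\partial_iP_a)\ge0 .
\end{equation}
We restrict $\bP$ to the unit sphere and write $V$ for the span of its
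components. Where $\bP\neq0$, we put $\hP=\bP/|\bP|$.

Let $z=\xi+i\eta=\rho e^{i\theta}$ be a stereographic coordinate centred at a
point $p$. The metric is $\kappa|\dd z|^2$ with $\kappa=4/(1+|z|^2)^2$, and
each $u\in V$ satisfies
\begin{equation}\label{eigen}
4u_{z\bar z}=-l(l+1)\kappa u .
\end{equation}
By Euler's identity, the determinant in (\ref{positive}) equals $lJ/\kappa$ on
the sphere, where
\begin{equation}
J=\det(\bP,\bP_\xi,\bP_\eta).
\end{equation}
The map $\hP$ pulls the area form back to
$J|\bP|^{-3}\dd\xi\wedge\dd\eta$.

We determine the behaviour of $\bP$ near $p$ by comparing leading terms, as in
Lewy's work on planar harmonic maps \cite{Lewy}. By (\ref{eigen}), the leading
Taylor term of a non-zero $u\in V$ is harmonic in $z$. Gaussian elimination
gives a basis of $V$ of the form
\begin{equation}\label{basis}
u_a=\rho^{\nu_a}Y_a(\theta)+O(\rho^{\nu_a+1}),\qquad
Y_a=\cos\theta_a,\qquad\theta_a=\nu_a\theta+\delta_a,
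\end{equation}
with $\nu_1\le\nu_2\le\nu_3$ and linearly independent leading terms. At most
one order is zero, in which case we take $\delta_1=0$, and at most two orders
are equal. Up to a non-zero constant factor,
\begin{equation}\label{W}
J=\rho^{\nu_1+\nu_2+\nu_3-2}\big(W(\theta)+O(\rho)\big),\qquad
W=\det\begin{pmatrix}Y_1&\nu_1Y_1&Y_1'\\Y_2&\nu_2Y_2&Y_2'\\
Y_3&\nu_3Y_3&Y_3'\end{pmatrix}.
\end{equation}
By (\ref{positive}), $W$ cannot change sign.

Suppose first that $\bP(p)\neq0$. Then $\nu_1=0$ and
$W=\nu_2\nu_3\sin(\theta_2-\theta_3)$. This changes sign unless
$\nu_2=\nu_3$. We call the common value the {\it multiplicity} $m_p$. It is
the order of every non-zero element of $V$ which vanishes at $p$. Since the
leading terms are independent, $W$ is now a non-zero constant, and
\begin{equation}\label{Jlocal}
J=\rho^{2m_p-2}\big(c+O(\rho)\big),\qquad c>0 .
\end{equation}
The points with $m_p>1$ are the {\it branch points} of $\hP$. They form a
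discrete semi-algebraic set, so there are finitely many, and we define
\begin{equation}
b=\sum_p(m_p-1).
\end{equation}
Equation (\ref{Jlocal}) also shows that the polynomial in (\ref{positive}) is
not identically zero. It is non-negative and has degree $3(l-1)$, so $l$ is
odd.

Now suppose that $\bP(p)=0$, so that all three orders are positive. Assume
that $\nu_a=\nu_b$, and let $c$ be the remaining index. Subtracting $\nu_a$
times the first column in (\ref{W}) from the second gives
\begin{equation}
W=\pm\nu_a(\nu_c-\nu_a)\sin(\delta_a-\delta_b)\cos\theta_c .
\end{equation}
This is a non-zero multiple of $\cos\theta_c$, and it changes sign. Therefore
\begin{equation}\label{distinct}
1\le\nu_1<\nu_2<\nu_3\qquad\mbox{at every zero of }\bP .
\end{equation}

\subsection{Counting Branch Points}
\label{counting}

Suppose that every regular value of $\hP$ has at most $N$ preimages. We shall
derive an upper bound for $b$ in terms of $N$, and a lower bound in terms of
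$l$.

If $\bP$ had no zeros, the upper bound would follow from the Riemann--Hurwitz
formula. However, $\bP$ might vanish, even along curves. We deal with this by
counting the critical points of an auxiliary function, which is a component of
the Lelieuvre surface of affine geometry \cite{Blaschke}.

Choose a unit vector ${\bf a}$ such that neither ${\bf a}$ nor $-{\bf a}$ is
the image of a branch point. Let $u,v$ be a basis of the space
$V_{\bf a}=\{{\bf e}\cdot\bP:\ {\bf e}\perp{\bf a}\}$. Since
$u\Delta v=v\Delta u$, there is a real analytic function $\psi$ on the sphere
with
\begin{equation}
\dd\psi=*(v\,\dd u-u\,\dd v),\qquad\mbox{so that}\qquad
\rho\,\psi_\rho=uv_\theta-vu_\theta .
\end{equation}
A change of basis only multiplies $\dd\psi$ by a non-zero constant. Near any
point $p$ we may therefore assume that $u$ and $v$ have independent leading
terms $\rho^\nu\cos\vartheta$ and $\rho^{\nu'}\cos\vartheta'$, of the kind
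appearing in (\ref{basis}), with $\nu\le\nu'$. Integrating in $\rho$ gives
\begin{equation}\label{psi}
\psi-\psi(p)=C\rho^{\nu+\nu'}\big[(\nu'+\nu)\sin(\vartheta'-\vartheta)
+(\nu'-\nu)\sin(\vartheta'+\vartheta)+O(\rho)\big]
\end{equation}
with $C\neq0$. The bracket changes sign at least $2(\nu'-\nu)$ times around a
small circle. Indeed, for $0<\nu<\nu'$ the first term dominates at each of its
extrema, and for $\nu=0$ the two terms are equal. So at least $2(\nu'-\nu)$
arcs of the level set of $\psi$ end at $p$. By Sect.~\ref{local}, there are
three possibilities:
\begin{equation}\label{cases}
\begin{array}{ll}
\nu=\nu'=1&\mbox{if }\hP(p)=\pm{\bf a},\\
\nu=0,\ \nu'=m_p\quad&\mbox{if }\bP(p)\ne0\mbox{ and }\hP(p)\ne\pm{\bf a},\\
1\le\nu<\nu'&\mbox{if }\bP(p)=0 .
\end{array}
\end{equation}

As $\psi$ is analytic and not constant, it has finitely many critical values.
The union $\Gamma$ of the critical level sets is a compact analytic set of
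dimension at most one. Such a set can be triangulated \cite{Loj}, so $\Gamma$
is a finite graph, possibly with isolated vertices. Its complement consists of
open annuli swept out by regular level curves. Hence $\Gamma$ has the same
Euler number as the sphere, and
\begin{equation}\label{euler}
2=\sum_{\rm vertices}\Big(1-\frac{\rm valency}{2}\Big)
\le\sum_{\rm vertices}\big(1-(\nu'-\nu)\big).
\end{equation}
By (\ref{psi}), the preimages of $\pm{\bf a}$ and the branch points are
critical points of $\psi$, and we include them among the vertices. The former
contribute at most $2N$ to the last sum and the latter contribute $-b$. No
other vertex makes a positive contribution. Thus
\begin{equation}\label{upper}
b\le2N-2 .
\end{equation}

This inequality is strict if $\bP$ has a zero $p_0$. To see this, write the
basis (\ref{basis}) at $p_0$ as $u_a={\bf e}_a\cdot\bP$. Only finitely many
directions have been excluded for ${\bf a}$, so we can choose it orthogonal to
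${\bf e}_3$ but not to ${\bf e}_2$. Then $V_{\bf a}$ contains elements of
orders $\nu_1$ and $\nu_3$. Taken as a vertex, $p_0$ contributes
$1-(\nu_3-\nu_1)\le-1$ to (\ref{euler}), by (\ref{distinct}).

For the lower bound, suppose that $\bP$ has no zeros on the sphere. Away from
the branch points, $\bP$, $\bP_z$ and $\bP_{\bar z}$ are linearly independent,
with determinant $iJ/2$. So we can write
\begin{equation}\label{frame}
\bP_{zz}=c_1\bP_z+c_2\bP_{\bar z}+c_3\bP .
\end{equation}
By (\ref{eigen}), $\bP_{z\bar z}$ is parallel to $\bP$, and differentiating
the determinant gives $c_1=\partial_z\log J$. We now calculate
$\bP_{zz\bar z}$ from (\ref{frame}) and its conjugate, and also from
(\ref{eigen}). Comparing the coefficients of $\bP_z$ gives
\begin{equation}
\partial_{\bar z}c_1+|c_2|^2=-\tfrac14l(l+1)\kappa .
\end{equation}
The spherical Laplacian is $\Delta=(4/\kappa)\partial_z\partial_{\bar z}$, and
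$\Delta\log\kappa=-2$. Therefore the globally defined function $J/\kappa$
satisfies
\begin{equation}\label{logJ}
\Delta\log(J/\kappa)=2-l(l+1)-4|c_2|^2/\kappa\le2-l(l+1).
\end{equation}
This is a form of the trace identity which Kalaj and Zhu \cite{KZ} evaluate at
a positive minimum of the Jacobian. It also corresponds to the Gauss equation
of affine surface theory \cite{Blaschke}. We integrate it over the sphere with
small discs around the branch points removed. By (\ref{Jlocal}), the boundary
term at $p$ tends to $-2\pi(2m_p-2)$ as the disc shrinks. Hence
$-4\pi b\le4\pi(2-l(l+1))$, that is,
\begin{equation}\label{lower}
b\ge l(l+1)-2 .
\end{equation}

Taken together, the two bounds show that
\begin{equation}\label{rigid}
b\ge2N-2\quad\Longrightarrow\quad
b=2N-2,\quad\bP\neq0\mbox{ on }S^2,\quad l(l+1)\le2N .
\end{equation}

\subsection{The Centre of a Platonic Solution}
\label{blowup}

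Let $U$ be a solution of type $(G,R)$, where $(G,B)$ is one of the eleven
pairs mentioned in (II). For the rest of this subsection we assume that
$\cB\ge0$ everywhere. By (\ref{centre}) and analyticity,
\begin{equation}
\pibf=\bP+O(r^{l+1}),
\end{equation}
where $\bP\ne0$ is homogeneous of some degree $l\ge1$ and
$\bP(g\x)=A_g\bP(\x)$.

The matrix $M(0)$ commutes with $G$, so it is a multiple of the identity. The
lowest order of (\ref{linear}) then shows that $\bP$ is harmonic. Its
components are linearly independent because the $A_g$ act irreducibly. The
lowest order of (\ref{density}) gives (\ref{positive}). So the last two
subsections apply to $\bP$.

Next we show that we may take $N=B$. Suppose that a regular value ${\bf a}$ of
$\hP$ has $K$ distinct preimages. Rescaling them gives $K$ points of $\R^3$ at
which $\bP={\bf a}$ and the Jacobian is non-zero. As $s\to0$, the maps
$s^{-l}\pibf(s\x)$ converge to $\bP$ in $C^1$ on compact sets, so these $K$
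solutions persist for small $s>0$. Since $\sigma<0$ near the origin, $U$ takes
the same value at $K$ points where it is a local diffeomorphism. All nearby
values then have at least $K$ preimages, and by Sard's theorem one of them is
regular. Because $\cB\ge0$, each of its preimages contributes $+1$ to the
degree. Therefore $K\le B$.

Finally, we find the multiplicities on the axes. Let $p$ be a point where an
axis of order $n\ge3$ meets the unit sphere, and use the frames of
Sect.~\ref{types}, with $p$ at $z=0$. In all eleven cases $n$ does not divide
$B$, so $k\equiv B\pmod n$. The function $P_1+iP_2$ has the symmetry
(\ref{wsym}). As in Sect.~\ref{axis}, its leading term at $p$ is therefore a
multiple of either $z^m$ or $\bar z^m$. Thus $P_1$ and $P_2$ have the same
order and independent leading terms. By (\ref{distinct}), $\bP(p)\ne0$. This
means that $P_3(p)\ne0$ and $m=m_p$.

By (\ref{monotone}) and (\ref{half}), $\pi_3=\sin\chi$ is non-negative on the
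axis for small $t>0$. Hence $P_3(p)>0$. The condition $J\ge0$ now selects
$z^m$ rather than $\bar z^m$, and so
\begin{equation}\label{mult}
m_p\equiv B\pmod n .
\end{equation}

Let $[B]_n$ be the remainder of $B$ on division by $n$. Then $m_p\ge[B]_n$,
and summing over the axes gives
\begin{equation}\label{forced}
b\ \ge\ \left\{\begin{array}{ll}
8([B]_3-1)&\mbox{for }T,\\
8([B]_3-1)+6([B]_4-1)&\mbox{for }O,\\
20([B]_3-1)+12([B]_5-1)\quad&\mbox{for }Y.
\end{array}\right.
\end{equation}
In each of the eleven cases the right-hand side is exactly $2B-2$, as shown in
Table~\ref{summary}. So (\ref{rigid}) applies. Also $l\neq1$, since an
invertible linear map has no branch points. Thus a solution without negative
baryon density must have
\begin{equation}\label{conditions}
l\ge3\mbox{ odd},\qquad l(l+1)\le2B,\qquad
m_p=[B]_n\mbox{ on every axis of order }n\ge3 .
\end{equation}

\section{Platonic Skyrmions}

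We now go through the individual cases. The tetrahedral series needs only
Sect.~\ref{axis}. For the others we test (\ref{conditions}), using the fact
that the multiplicities depend only on the space $V$. This is an irreducible
subspace, equivalent to the pion representation, of the spherical harmonics
${\bf 2l+1}$. The relevant decompositions are \cite{AH}
\begin{equation}\label{decomp}
\begin{array}{ll}
{\bf 7}|_O=A_2\oplus F_1\oplus F_2,\qquad&
{\bf 9}|_O=A_1\oplus E\oplus F_1\oplus F_2,\\
{\bf 7}|_Y=F_2\oplus Q_4,&{\bf 11}|_Y=F_1\oplus F_2\oplus Q_5,\\
{\bf 13}|_Y=A_1\oplus F_1\oplus Q_4\oplus Q_5,\qquad&
{\bf 15}|_Y=F_1\oplus F_2\oplus Q_4\oplus Q_5 .
\end{array}
\end{equation}
Here $A_1$ is trivial, $F_1$ is the vector representation and $F_2$ is the
other three-dimensional irreducible representation. The irreducible
representations $Q_4$ and $Q_5$ have dimensions four and five.

\subsection{$B=3,9,15,\ldots$: the Tetrahedral Series}

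Let $U$ be of type $(T,R)$ with $B\equiv3\pmod6$. Since $B$ is odd, a
threefold rotation turns the pions through $\pm2\pi/3$. By (\ref{centre}), $U$
is not constant on its axis. Since three divides $B$, Sect.~\ref{axis} shows
that there is negative baryon density next to each of the four threefold axes.
This completes the proof of (I).

Tetrahedral rational maps exist for all these degrees. Following Doyle and
McMullen \cite{DM}, take a $T$-invariant set of distinct finite points
$z_0,\ldots,z_B$ and define $R$ by
\begin{equation}
\frac{B+1}{z-R(z)}=\sum_{i=0}^B\frac1{z-z_i}.
\end{equation}
This says that $R(z)$ is the centroid of the $z_i$ in a coordinate which sends
$z$ to infinity, so $R$ commutes with $T$. With $q=\prod(z-z_i)$ we have
$R=(zq'-(B+1)q)/q'$. This has degree $B$, because $q$ and $q'$ are coprime.
One orbit of four points, at most one orbit of six and any number of orbits of
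twelve give every $B\equiv3\pmod6$.

We can also say where the negative baryon density lies. Here $\chi(0)=0$ and
$\chi(\pm\infty)=\pi$, so
\begin{equation}
\int_{\epsilon t<0}\epsilon\chi'(t)\,\dd t=-\pi .
\end{equation}
By (\ref{axisdensity}), every interval on which $\epsilon\chi'<0$ is
surrounded by a tube of negative baryon density. This tube can pinch only at
the isolated zeros of $\alpha$.

Suppose that $\cB$ does not vanish identically on the axis. Then $m=1$, so
$\cB$ takes negative values on the half-line $\epsilon t<0$ itself. Moreover,
$\epsilon\equiv k\pmod3$. The zeros of $R$ at $z=0$ and $z=\infty$ have orders
congruent to $k$ and $-k$, so the one in the direction $\epsilon t<0$ has
order congruent to two. It is therefore a branch point. For the 3-Skyrmion,
this gives negative baryon density on the four rays through the face centres,
in agreement with \cite{HK,LM,FK}.

\subsection{$B=5^*$: the Octahedron}
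\label{octa}

For $B=5$, the conditions (\ref{conditions}) require $12\le l(l+1)\le10$. This
is impossible, and so the octahedron has negative baryon density. The argument
uses only the tetrahedral subgroup.

For the octahedral solutions with $B=7$ and $11$, the only candidate is $l=3$.
The pions transform as $F_1$, since $F_2$ contains matrices of determinant
$-1$. We treat this case together with two icosahedral cases which are needed
below.

By (\ref{decomp}), there is an invariant harmonic polynomial $H$ of degree
$d=4$ for $O$, and one of degree $d=6$ for $Y$. The vectors
\begin{equation}\label{grad}
\bP^-=\nabla H,\qquad\bP^+=r^2\nabla H-(2d+1)H\x
\end{equation}
are non-zero and transform as $F_1$. They are harmonic, because the Euclidean
Laplacians of $r^2\nabla H$ and $H\x$ are $(4d+2)\nabla H$ and $2\nabla H$.
Their components therefore span the unique $F_1$ in each of ${\bf 7}|_O$,
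${\bf 11}|_Y$ and ${\bf 15}|_Y$.

Near an axis of order at least three, invariance and Laplace's equation give
\begin{equation}
H=h\Big(t^d-\frac{d(d-1)}4t^{d-2}|\zeta|^2\Big)+O(|\zeta|^3)
\end{equation}
for some constant $h$. On the unit sphere, up to terms of order $|\zeta|^2$,
\begin{align}
(P^-_1+iP^-_2,\ P^-_3)&=hd\,\big(-\tfrac12(d-1)\zeta,\ 1\big),\nonumber\\
(P^+_1+iP^+_2,\ P^+_3)&=-h(d+1)\,\big(\tfrac12(d+2)\zeta,\ 1\big).
\end{align}
We know that $\bP(p)\ne0$, so $h\ne0$ and $m_p=1$. Thus neither of the maps
(\ref{grad}) can have a branch point on such an axis. The octahedral solutions
with $B=7$ and $11$ need $m_p=3$ on the fourfold axes, so both have negative
baryon density.

\subsection{$B=11^*$: the Icosahedron}

By (\ref{congruence}), a rotation through $2\pi/5$ turns the pions through
$2\pi B/5$. So the pions transform as $F_1$ if $B\equiv\pm1\pmod5$, and as
$F_2$ if $B\equiv\pm2\pmod5$.

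For $B=11$, the conditions (\ref{conditions}) give $l=3$. However,
${\bf 7}|_Y$ contains no $F_1$. Therefore the icosahedron has negative baryon
density, as predicted in \cite{HK}.

For $B=19$ and $29$ the representation is again $F_1$, and $l\le7$. Hence $V$
is spanned by the components of one of the vectors (\ref{grad}). This is
incompatible with the multiplicity four required on the fivefold axes, so
these solutions also have negative baryon density.

\subsection{$B=7$ and $17$: the Dodecahedron and the Buckyball}

The cases $B=7$, $13$, $17$ and $23$ remain. Here the pions transform as
$F_2$, and $l$ is three or five. For either value there is exactly one $F_2$
in (\ref{decomp}), which we now construct.

Let $\gamma=(1+\sqrt5)/2$, and take the vertices ${\bf v}$ of the icosahedron
to be the cyclic permutations of $(0,\pm1,\pm\gamma)$. The matrices $g\in Y$
then have entries in ${\bf Q}(\sqrt5)$. Let a tilde denote the substitution
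$\sqrt5\mapsto-\sqrt5$. The representation $g\mapsto\tilde g$ is $F_2$. If
$L_l$ is the Legendre polynomial, the spherical harmonic
\begin{equation}\label{zonal}
\bP(\x)=\sum_{\bf v}L_l(\widehat{\bf v}\cdot\x)\,\tilde{\bf v},
\qquad|\x|=1,
\end{equation}
satisfies $\bP(g\x)=\tilde g\bP(\x)$. Its components span $V$, provided that
it is not zero. Since $l$ is odd, opposite vertices contribute equally.

Consider first the fivefold axis through a vertex. That vertex and its
opposite do not contribute to the part of $\bP$ transverse to the
corresponding isospin axis. With $\omega=e^{2\pi i/5}$, the five neighbouring
vertices satisfy
$\widehat{\bf v}_s\cdot\x=(t+2\,{\rm Re}(\bar\omega^s\zeta))/\sqrt5$. In a
suitable complex coordinate, the transverse part of $\tilde{\bf v}_s$ is
$c\,\omega^{2s}$, with $c\neq0$. So the transverse part of $\bP$ is
\begin{equation}
2c\sum_{s=0}^4\omega^{2s}
L_l\Big(\frac{t+2\,{\rm Re}(\bar\omega^s\zeta)}{\sqrt5}\Big)
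=c\,L_l''(1/\sqrt5)\,\zeta^2+O(|\zeta|^3).
\end{equation}
Now $L_3''(1/\sqrt5)=3\sqrt5$ and $L_5''(1/\sqrt5)=-21/\sqrt5$. Thus
(\ref{zonal}) is non-zero and has multiplicity two on the fivefold axes. The
cases $B=13$ and $23$ require multiplicity three, so they have negative baryon
density.

For $B=7$, the inequality in (\ref{conditions}) leaves only $l=3$. For $B=17$
we need the multiplicity on the threefold axis through $(1,1,1)$. We now put
$\omega=e^{2\pi i/3}$ and use the transverse coordinate
$\zeta(\x)=x_1+\omega x_2+\omega^2x_3$ in both space and isospace. For a
displacement ${\bf y}$ orthogonal to the axis,
${\bf v}\cdot{\bf y}=\frac23{\rm Re}\,(\overline{\zeta({\bf v})}\zeta({\bf y}))$.
The sum of $({\bf v}\cdot{\bf y})\zeta(\tilde{\bf v})$ over the three cyclic
permutations of ${\bf v}$ is therefore
$\overline{\zeta({\bf v})}\zeta(\tilde{\bf v})\zeta({\bf y})$.

Up to sign and cyclic permutation, the vertices are
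${\bf v}_\pm=(0,\pm1,\gamma)$. Since $\gamma\tilde\gamma=-1$,
\begin{equation}
\overline{\zeta({\bf v}_\pm)}\,\zeta(\tilde{\bf v}_\pm)
=\pm(\omega\tilde\gamma+\bar\omega\gamma)\ne0 .
\end{equation}
The cosines $c_\pm$ of the angles between ${\bf v}_\pm$ and the axis satisfy
$c_\pm^2=(5\pm2\sqrt5)/15$. Hence the transverse derivative of (\ref{zonal})
is a non-zero multiple of
\begin{equation}\label{cancel}
L_l'(c_+)-L_l'(c_-)=(c_+^2-c_-^2)\times
\left\{\begin{array}{ll}
\frac{15}2&\mbox{for }l=3,\\[3pt]
\frac{105}8\big(3(c_+^2+c_-^2)-2\big)\quad&\mbox{for }l=5 .
\end{array}\right.
\end{equation}
For $l=3$ this is non-zero, so the multiplicity is one. But $B=17$ requires
multiplicity two, and so it requires $l=5$. This completes the proof of (II).

Since $c_+^2+c_-^2=2/3$, the expression (\ref{cancel}) vanishes for $l=5$. The
quintic is thus singular in the directions of all 32 holes of the buckyball,
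and our argument gives no contradiction. Likewise, the cubic is singular in
the directions of the twelve holes of the dodecahedron, just like the example
in \cite{KZ}.

\section{Conclusion}

We have shown that, for many symmetric Skyrmions, negative baryon density
follows from the field equation and the topological class alone. It occurs for
the tetrahedron, the octahedron and the icosahedron, the three shapes with
triangular faces singled out in \cite{HK}. It also occurs for an infinite
tetrahedral series, which includes the baryon numbers $15$ and $21$, and for
six further octahedral and icosahedral classes. None of this depends on the
pion mass.

There are two mechanisms. In the tetrahedral series, the field has to turn
back along each threefold axis, while ellipticity and analyticity prevent the
transverse winding from reversing with it. In the other cases, a solution
without folds would have to fit all $2B-2$ branch points into a harmonic
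polynomial of degree $l$ with $l(l+1)\le2B$. No polynomial with the right
symmetry can do this.

Several questions are left open. We have not estimated the amount of negative
baryon density or classified the cusps on its boundary. Nor have we proved
that any Skyrmion is free of folds, so the evidence for this when $B=2$ and
$4$ remains that of \cite{HK,FK,AANW}. Our results do not cover the minimum
energy solutions with $B=5$ and $6$, which have only dihedral symmetry. For
octahedral and icosahedral solutions of higher charge, (\ref{forced}) no
longer accounts for all the branch points, and a different bound on $l$ would
be needed.

It is striking that the only two of the eleven cases to survive are $B=7$ and
$17$, the first two baryon numbers at which the minimum energy Skyrmion is
icosahedral \cite{BHS}. For $B=7$ the surviving cubic is the lowest term
allowed by symmetry, which is consistent with the expectation in \cite{HK}
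that the dodecahedron does not fold. For $B=17$ the same cubic is allowed, and
the solution folds unless its coefficient is zero. We know of no reason for
this coefficient to vanish, and it would be interesting to calculate it.

\appendix
\section*{Appendix: Summary of Cases}

Table~\ref{summary} lists the data used in the proof of (II). The column $b$
gives the right-hand side of (\ref{forced}). The column $l$ gives the odd
integers $l\ge3$ with $l(l+1)\le2B$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c||c|c|c|c||l|}
\hline
$G$&$B$&$[B]_3$&$[B]_4$ or $[B]_5$&$b$&$l$&Negative baryon density\\
\hline
$T$&5&2&--&8&none&always\\
\hline
$O$&5&2&1&8&none&always\\
$O$&7&1&3&12&3&always\\
$O$&11&2&3&20&3&always\\
\hline
$Y$&7&1&2&12&3&unless $l=3$\\
$Y$&11&2&1&20&3&always\\
$Y$&13&1&3&24&3&always\\
$Y$&17&2&2&32&3, 5&unless $l=5$\\
$Y$&19&1&4&36&3, 5&always\\
$Y$&23&2&3&44&3, 5&always\\
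$Y$&29&2&4&56&3, 5, 7&always\\
\hline
\end{tabular}
\end{center}
\caption{The eleven cases in (II). In each of them $b=2B-2$.\label{summary}}
\end{table}

\end{document}
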